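\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\V}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\VE}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\D}{\delta}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Variation of strongly singular integrals]{The variation of strongly singular integrals along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $1<p<\infty$, all $1\le r\le\infty$ and all orders of singularity for which the $r$-variation of a strongly singular integral along a well-curved curve in $\R^d$ is bounded on $L^p$. Every endpoint is decided. In particular the $L^2$ theorem of Laghi and Lyall holds, at the critical order, for the maximal truncation, and it holds there for the $r$-variation exactly when $r>2$.
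\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$. A smooth curve $\gamma:[-1,1]\to\R^d$ with $\gamma(0)=0$ is \emph{well-curved} if its derivatives at the origin span $\R^d$. For such curves Stein and Wainger \cite{SW} proved that the Hilbert transform
\[\text{p.v.}\int_{-1}^1f(x-\gamma(t))\frac{dt}t\]
is bounded on $L^p$, $1<p<\infty$. For homogeneous curves Jones, Seeger and Wright \cite{JSW} also bounded the $r$-variation of the truncated integrals, for $r>2$.

We study the same question for the strongly singular kernel $H_{\alpha,\beta}(t)=t^{-1}|t|^{-\alpha}e^{i|t|^{-\beta}}$, where $\beta>0$ and $\alpha\in\R$. For a compact interval $I\subset[-1,1]\setminus\{0\}$ put
\[T_If(x)=\int_IH_{\alpha,\beta}(t)f(x-\gamma(t))\,dt,\]
and let $T_\gamma$ be the principal value integral over $[-1,1]$. Define
\begin{equation}\label{var}
\V^rf(x)=\sup\Big(\sum_l|T_{I_l}f(x)|^r\Big)^{1/r},
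\end{equation}
where the supremum runs over finite families of non-overlapping intervals. Thus $\V^\infty f=\sup_I|T_If|$ is the maximal truncation.

Set $P=\max\{p,2\}$, $R=\min\{p,r,2\}$ and
\[\sigma=\sigma(p,r)=\min\Big\{\frac1P,\ \frac1{R'},\ \frac1{d+1}\Big(\frac1P+\frac1{R'}\Big)\Big\}.\]
Call the pair $(p,r)$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(a)] $r\le p\le2$;
\item[(b)] $p\ge2$ and $r'\ge dp$;
\item[(c)] $r=2\le p\le2d$;
\item[(d)] $p=d\max\{r',2\}$ or $p'=2d$.
\end{itemize}

\begin{thm}\label{Main}
Let $\gamma$ be well-curved, $1<p<\infty$ and $1\le r\le\infty$. Then $\V^r$ is bounded on $L^p(\R^d)$ if and only if either $\alpha<\beta\sigma$, or $\alpha=\beta\sigma$ and $(p,r)$ is not exceptional.
\end{thm}

The earlier results concern the single operator $T_\gamma$. After the planar work of Chandarana \cite{Ch}, Laghi and Lyall \cite{LL} proved that it is bounded on $L^2$ when $\alpha\le\beta/(d+1)$. They also obtained a range of $L^p$ bounds by interpolation; see also \cite{CFWZ}. For one-sided integrals along monomial curves the sharp $L^p$ range, with its endpoints, was recently found by Chen, Fan, Ru and Wang \cite{CFRW} for $d=2$ and by Zheng, Chen, Ru, Wang and Fan \cite{Z} for $d\ge3$. The case $r>2$ of Theorem \ref{Main} gives maximal and variational bounds in all of that range, for every well-curved $\gamma$.

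\begin{cor}\label{cor}
Let $\bar p=\max\{p,p'\}$ and $2<r\le\infty$. Then $\V^r$ is bounded on $L^p$ if and only if
\[\frac\alpha\beta\le\min\Big\{\frac1{\bar p},\ \frac1{d+1}\Big(\frac12+\frac1{\bar p}\Big)\Big\},\]
with strict inequality when $\bar p=2d$. In this range the principal value $T_\gamma f$ exists almost everywhere and in norm for every $f\in L^p$.
\end{cor}

The convergence statement holds because a path of finite $3$-variation has a limit. We treat the two sides of the origin separately in (\ref{var}). The upper bounds therefore cover symmetric truncations, and the converse needs no parity hypothesis. (The symmetric integrals along $(t^2,t^4)$ vanish identically.)

The difficulty lies in truncations inside a block $|t|\approx2^{-j}$. The kernel has mass about $2^{j\alpha}$ there, so a positive maximal function does not control them. At the critical order even a logarithmic loss is fatal. We avoid such losses by a change of time adapted to the function, and by a local gain of integrability which allows the blocks to be summed. Two deep results are quoted: the variational Carleson theorem \cite{OSTTW} and decoupling for the moment curve \cite{BDG}.

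In \S2 we reduce the positive part of Theorem \ref{Main} to a dyadic estimate and a summation principle, and we prove the lemma on the change of time. The decoupling inequalities are in \S3, and \S4 completes the proof of the positive part. The converse is proved in \S5.

\emph{Notation.} We write $E\lesssim F$ or $E=O(F)$ for $|E|\le CF$, and $E\approx F$ for a two-sided bound. The constant may depend on the curve and the exponents, but not on functions or scales. We denote the operator with multiplier $\chi$ by $\chi(D)$. We fix a smooth function $\vartheta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{$L^p$ regularity and a lemma of Christ--Kiselev type}

We begin with some standard facts. Let $A_I$ be the integral of a fixed function over $I$, and define $V^r_J$ as in (\ref{var}) using subintervals of $J$. Let $v^r(F_l)$ be the $r$-variation of the partial sums of a sequence $F_l$. An interval is a union of dyadic intervals, at most two of each length, so
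\begin{equation}\label{RM}
V^r_{[0,1]}\le2\sum_{\D}\Big(\sum_{|I|=\D}|A_I|^r\Big)^{1/r}\qquad(\D,\ I\text{ dyadic}),
\end{equation}
and $v^r$ obeys the discrete analogue. If $J$ is partitioned into consecutive intervals $I_l$, then
\begin{equation}\label{LS}
V^r_J\le v^r(A_{I_l})+2\Big(\sum_l(V^r_{I_l})^r\Big)^{1/r}.
\end{equation}
Multiplying the integrand by $a(t)$ increases $V^r$ by at most the factor $\|a\|_\infty+\|a'\|_1$. Once the intervals are chosen as measurable functions of $x$, a variation operator becomes a linear map into $L^p(\ell^r)$. We may therefore interpolate in $p$ and $r$.

For an ellipsoid $B$ centred at the origin put
\[\|g\|_{p,q;B}=\Big\|\Big(\frac1{|B|}\int_{x+B}|g|^q\Big)^{1/q}\Big\|_{L^p(dx)}.\]
We write $\rho$ in place of $B$ for the ball of radius $\rho$. These norms are equivalent to mixed norms $\ell^p(L^q)$ on a tiling, so H\"older's inequality, duality and interpolation apply to them. For $q=p$ we recover $\|g\|_p$. For $q\ge p$ and $\kappa\ge1$,
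\begin{equation}\label{Bern}
\begin{aligned}
\|g\|_{p,q;\kappa B}&\lesssim\kappa^{d(1/p-1/q)}\|g\|_{p,q;B},\\
\|g\|_{p,q;\rho}&\lesssim\kappa^{d(1/p-1/q)}\|g\|_p\quad\text{if }\supp\widehat g\subset\{|\xi|\le\kappa/\rho\}.
\end{aligned}
\end{equation}
The second line is Bernstein's inequality. It also holds for vector-valued $g$, and hence for variations. For $q\le p$ we use the dual statements.

A \emph{phase} is a real function $\vp(t,\eta)=\phi(t)-\eta\cdot\Gamma(t)$ on $[-\frac12,\frac32]\times\R^d$. Given a phase, a cutoff $\chi$ and $\lm\ge1$, we put from now on
\[A_If(x)=\int_Ie^{i\lm\phi(t)}f(x-\lm\Gamma(t))\,dt,\qquad Wf=V^r_{[0,1]}\chi(D)f.\]
The multiplier of $A_I$ is $\int_Ie^{i\lm\vp(t,\eta)}dt$. The $L^p$ norm of $W$ is unchanged by an affine change of $\eta$ or a change of sign of $\vp$.

For $0\le k\le d$ we say that $(\vp,\chi)$ has \emph{type $k$} if the following hold. The derivatives of $\phi$ and $\Gamma$ of orders $1$ to $10d$ are $O(1)$, $\|\chi\|_{C^{10d}}\lesssim1$, and for $t\in[0,1]$ and $\eta\in\supp\chi$,
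\[|\eta|\lesssim1,\qquad|\Gamma'\wedge\dots\wedge\Gamma^{(k)}|\gtrsim1,\qquad\sum_{i=1}^{k+1}|\partial_t^i\vp|\gtrsim1.\]
Our estimates depend on the pair only through the constants in this definition. For type $0$, one integration by parts and then (\ref{RM}) with exponent $R$ give, for $r>1$,
\begin{equation}\label{zero}
\|A_I\chi(D)f\|_p\lesssim\min\{|I|,\lm^{-1}\}\|f\|_p,\qquad\|Wf\|_p\lesssim\lm^{-1/R'}\|f\|_p.
\end{equation}

Write $\theta=1/P+1/R'$ and $\mu=\min\{1/P,1/R'\}$. A pair $(p,r)$ which is not exceptional satisfies exactly one of
\[\sigma=\mu=\frac1{\bar p}<\frac\theta{d+1},\qquad\sigma=\frac\theta{d+1}<\mu.\]
We set $\nu=1$ in the first case and $\nu=1/(d+1)$ in the second.

\begin{thm}[Dyadic Estimate]\label{Dyadic}
Let $(\vp,\chi)$ have type $d$ and let $1<p,r<\infty$.
\begin{itemize}
\item[(i)] $\|Wf\|_p\lesssim\lm^{-\sigma+\VE}\|f\|_p$ for every $\VE>0$.
\item[(ii)] If $(p,r)$ is not exceptional, then $\VE=0$ is allowed. Moreover, for $q$ close enough to $p$,
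\begin{align*}
\|Wf\|_{p,q;\lm^{1-\nu}}&\lesssim\lm^{-\sigma}\|f\|_p&&\text{if }2<p<q,\\
\|Wf\|_p&\lesssim\lm^{-\sigma}\|f\|_{p,q;\lm^{1-\nu}}&&\text{if }q<p<2.
\end{align*}
\end{itemize}
\end{thm}

Since $\gamma(-t)$ is also well-curved, we need only consider $t>0$. After a linear change of coordinates, $\gamma_l(t)=t^{a_l}+O(t^{a_l+1})$ with $1\le a_1<\dots<a_d$; see \cite{SW}. Put
\[s\circ x=(s^{a_1}x_1,\dots,s^{a_d}x_d),\qquad J_j=[2^{-j},2^{1-j}],\]
\[N_j=2^{j\beta\nu},\qquad B_j=\{x:|2^j\circ x|\le1/N_j\}.\]

\begin{propn}[Almost Disjointness]\label{ad}
Let $1<a<p<q$, with $p>2$ and $1/a+1/q\le2/p$. Let $G_j$ be sublinear operators such that $G_jf(x)$ depends only on the values of $f$ on $x\pm\gamma(J_j)$. Suppose that
\[\|G_jf\|_{p,q;B_j}\lesssim\|f\|_p,\qquad\|G_jf\|_a\lesssim N_j^{1/p-1/a}\|f\|_a.\]
If the functions $f_j$ satisfy $\|G_jf_j\|_p\le\kappa\|f_j\|_p$, then
\[\Big\|\sum_j|G_jf_j|\Big\|_p\lesssim\kappa^{1/2}\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.\]
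\end{propn}

This is a variant of the principle of Pramanik, Rogers and Seeger \cite{PRS}, with smoothness replaced by local integrability. Products of pieces from different scales are also used in \cite{Z}. We need one further tool for the summation.

\begin{lem}\label{order}
Let $\chi_l$ be multipliers whose kernels have bounded $L^1$ norms. Suppose that the projections of their supports onto one coordinate axis lie in disjoint intervals which are ordered monotonically in $l$. If $1<p\le2$ and $r>p$, then
\[\|v^r(\chi_l(D)f_l)\|_p\lesssim\Big(\sum_l\|f_l\|_p^p\Big)^{1/p}.\]
\end{lem}

\begin{proof}
The bound is trivial for $p=r=1$. For $p=2$ the partial sums are partial Fourier integrals, in one variable, of $\sum\chi_l(D)f_l$. The theorem of \cite{OSTTW} states that the $r$-variation of partial Fourier integrals is bounded on $L^2(\R)$ for every $r>2$. Now interpolate.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{Main}]
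For $r=1$ and $\alpha<0$ the kernel is integrable, and the case $r=\infty$ follows from $r=3$. So let $1<r<\infty$. Let $T_j=T_{J_j}$, and let $V_j$ be the variation (\ref{var}) taken within $J_j$. We may discard finitely many $j$.

Let $S_{j,0}+\dots+S_{j,m}$ have multiplier $\vartheta(C_1|\eta|)$, where $\lm=2^{m+j\beta}$ and $\eta=\lm^{-1}\,2^{-j}\circ\xi$. The substitution $t=2^{-j}(1+s)$ bounds $V_jS_{j,m}$ by $C2^{j\alpha}$ times an operator $W$ with phase
\[2^{-m}(1+s)^{-\beta}-\eta\cdot\big(2^j\circ\gamma(2^{-j}(1+s))\big).\]
The exponents $-\beta,a_1,\dots,a_d$ are distinct and nonzero. Hence, by Vandermonde's formula as in \cite{LL}, these pairs have type $d$, uniformly in $m$ and large $j$. For $m=0$ they also have type $0$ if $C_1$ is large. Theorem \ref{Dyadic}, applied with slightly larger cutoffs, gives
\begin{equation}\label{jm}
\|V_jS_{j,m}f\|_p\lesssim2^{j\alpha}2^{-(m+j\beta)(\sigma-\VE)}\|S_{j,m}f\|_p.
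\end{equation}
This is summable if $\alpha<\beta\sigma$.

Now let $\alpha=\beta\sigma$ with $(p,r)$ not exceptional, so that $\VE=0$ is allowed. The ball of radius $\lm^{1-\nu}$ corresponds to $2^{-m\nu}B_j$. Take $q$ close to $p$, use (\ref{Bern}) and sum in $m$. This gives
\[\|V_jf\|_{p,q;B_j}\lesssim\|f\|_p\quad(2<p<q),\qquad\|V_jf\|_p\lesssim\|f\|_{p,q;B_j}\quad(q<p<2).\]
If $p\ne2$ and $a$ is near $p$, then $(a,r)$ is not exceptional and $\sigma(a,r)=\sigma+\nu(1/\bar a-1/\bar p)$. Hence $\|V_jf\|_a\lesssim N_j^{1/\bar p-1/\bar a}\|f\|_a$. For fixed $m\ge1$ the multipliers of $S_{j,m}$ have bounded overlap, so
\begin{equation}\label{LP}
\sum_j\|S_{j,m}f\|_p^p\lesssim\|f\|_p^p\qquad(p\ge2).
\end{equation}

Suppose that $p>2$. Proposition \ref{ad} with $G_j=V_j$ and $f_j=S_{j,m}f$ gives $\|\sum_jV_jS_{j,m}f\|_p\lesssim2^{-m\sigma/2}\|f\|_p$ for $m\ge1$. The terms with $m=0$ are summable by (\ref{zero}), because $\sigma<1/R'$ here. Thus $\sum_jV_j$ is bounded on $L^p$, and so is $\V^r$.

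Suppose that $p\le2$, so that $r>p$. We claim that
\begin{equation}\label{dual}
\sum_j\|V_jf\|_p^p\lesssim\|f\|_p^p,\qquad\sum_j\|T_jS_{j,m}f\|_p^p\lesssim2^{-mp\sigma/2}\|f\|_p^p\quad(m\ge1).
\end{equation}
For $p=2$ this follows from (\ref{zero}), (\ref{jm}) and (\ref{LP}). For $p<2$ it is dual to Proposition \ref{ad} on $L^{p'}$. For the first bound take $G_j$ to be the adjoint of a scalar linearisation of $V_j$. For the second take $G_j=T_j^*$, with $f_j$ in the range of $S_{j,m}$.

By (\ref{LS}) it remains to bound $v^r(T_jf)$. The norms of $T_jS_{j,0}$ are summable by (\ref{zero}). For $m\ge1$ cut the annulus on which $S_{j,m}$ lives smoothly into $2d$ parts, on each of which some $\pm\xi_l\approx2^{m+j(\beta+a_l)}$. Split the indices $j$ into boundedly many residue classes. Lemma \ref{order} and (\ref{dual}) then give $\|v^r(T_jS_{j,m}f)\|_p\lesssim2^{-m\sigma/2}\|f\|_p$, and we sum in $m$.
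\end{proof}

Theorem \ref{Dyadic} will be proved by induction on the type. When $p<2$, the inequality (\ref{RM}) already loses a logarithm for type $1$. The next lemma removes this loss. As in the work of Christ and Kiselev \cite{CK}, we measure time by the mass of the function. Here the clock must depend on $x$, and we smooth it so that orthogonality survives.

\begin{lem}\label{CK}
Let $(\vp,\chi)$ have type $1$, with $\partial_t^2\vp\ge\frac12$ on $[-\frac12,\frac32]\times\supp\chi$. If $1<p<2$ and $r>p$, then $\|Wf\|_p\lesssim\lm^{-1/p'}\|f\|_p$.
\end{lem}

\begin{proof}
Let $|f|\le\mathbf 1_E$ and $g=\chi(D)f$. We shall prove that
\begin{equation}\label{weak}
|\{\lm V^2_{[0,1]}g>M\}|\lesssim\lm|E|M^{-2}\log^2M\qquad(M\ge2).
\end{equation}
For $M\le2$ this measure is $O(\lm|E|/M)$, since $V^1_{[0,1]}$ is bounded on $L^1$. Thus for $r=2$ and all $1<p<2$ we obtain restricted weak type $(p,p)$ with constant $O(\lm^{-1/p'})$. Marcinkiewicz interpolation gives the strong type. Interpolating exponents $p$ close to $2$ with $p=r=1$ then gives every $r>p$.

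Put $w_1=\mathbf 1_E*\langle\cdot\rangle^{-d-1}$ and $w=\mathbf 1_E*\langle\cdot/M\rangle^{-d-1}$, where $\langle x\rangle^2=1+|x|^2$. Then
\[|g|\lesssim w_1\lesssim\min\{1,w\},\qquad\|w\|_1\lesssim M^d|E|,\qquad|\nabla^iw|\lesssim M^{-i}w.\]
Choose a real $a\in C_0^\infty(-\frac12,\frac32)$ equal to $1$ on $[0,1]$, and set
\[F(x,t)=\lm a(t)e^{i\lm\phi(t)}g(x-\lm\Gamma(t)),\qquad\Theta(x,t)=\lm\int_{-1/2}^tw(x-\lm\Gamma(s))\,ds.\]
Define $Y_x$ by $Y_x(\Theta(x,t))=\int_{-1/2}^tF(x,s)\,ds$, and extend it by constants to $\R$. Then $|Y_x'|\lesssim1$, and $\lm V^2_{[0,1]}g(x)$ is at most the $2$-variation of $Y_x$.

Let $H\approx M^{d+2}$ be a power of $2$. Outside a set of measure $O(\lm|E|M^{-2})$ we have $\Theta(x,\frac32)\le H$. For such $x$, averaging (\ref{RM}) over translates of the dyadic grid gives
\[\lm V^2_{[0,1]}g(x)\lesssim\sum_{\ell\le H}D_\ell(x)^{1/2},\qquad D_\ell(x)=\frac1\ell\int|Y_x(u+\ell)-Y_x(u)|^2du,\]
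where $\ell$ is dyadic. So (\ref{weak}) follows from Chebyshev's inequality and
\begin{equation}\label{Dl}
\int D_\ell\,dx\lesssim\lm|E|\min\{1,\ell\}\qquad(\ell\le H).
\end{equation}
For $\ell\le1$ this is clear, because $D_\ell\lesssim\ell\int|F|\,dt$.

Let $1\le\ell\le H$. Plancherel's theorem in $u$ gives
\[D_\ell(x)\lesssim\iint e^{-|\Theta(x,t')-\Theta(x,t)|/\ell}F(x,t')\overline{F(x,t)}\,dt\,dt'.\]
Substitute $t'=t+h$ and $x=y+\lm\Gamma(t)$, and write
\[z_s=y-\lm(\Gamma(t+s)-\Gamma(t)),\qquad Z=\frac\lm\ell\Big|\int_0^hw(z_s)\,ds\Big|.\]
We get $\int D_\ell\,dx\lesssim\lm^2\iint|g(y)||\mathcal I(y,h)|\,dy\,dh$, where
\[\mathcal I(y,h)=\int a(t)a(t+h)e^{-Z}e^{i\lm(\phi(t+h)-\phi(t))}g(z_h)\,dt.\]
The $t$-derivatives of $z_s$ are $O(\lm|h|)$. Hence $|\partial_t^iZ|\lesssim(1+\lm|h|/M)^iZ$, and
\[|\partial_t^ie^{-Z}|\lesssim(1+\lm|h|/M)^ie^{-Z/2}.\]
Expand $g$ as a Fourier integral. The phase in $t$ becomes $\lm h\Psi$, where $\Psi=(\vp(t+h,\eta)-\vp(t,\eta))/h$ has bounded derivatives and $\partial_t\Psi\ge\frac12$. If $\lm|h|\ge1$, integrate by parts $d+2$ times in $t$. This replaces $\chi$ by symbols with the same support which are bounded in $C^{d+1}$, and each of these sends $f$ to a function that is $O(w_1)$. Therefore
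\[|\mathcal I(y,h)|\lesssim\big((1+\lm|h|)^{-d-2}+M^{-d-2}\big)\int e^{-Z/2}w_1(z_h)\,dt,\]
where $t$ and $t+h$ lie in $[-\frac12,\frac32]$. Since $w_1\lesssim1$, the first term contributes $O(\lm|E|)$ to (\ref{Dl}). For the second note that $w_1(z_h)\le w(z_h)=\ell\lm^{-1}|\partial_hZ|$, so that $\int e^{-Z/2}w_1(z_h)\,dh\lesssim\ell/\lm$. It contributes $O(\lm|E|\ell M^{-d-2})=O(\lm|E|)$.
\end{proof}

\section{Normal forms and decoupling}

Fix $1\le k\le d$, write $\eta=(\eta',\eta'')\in\R^k\times\R^{d-k}$, and let
\[\vp_0(t,\eta)=\frac{t^{k+1}}{(k+1)!}+\sum_{i=1}^k\eta_i\frac{t^i}{i!}.\]
Given a small $\VE_0>0$, we call a phase \emph{normal} if
\[\partial_t^i\vp(0,\eta)=\eta_i\quad(1\le i\le k),\qquad|\partial_t^i(\vp-\vp_0)|\le\VE_0(1+|\eta|)\quad(k<i\le10d).\]
By Taylor's formula the last bound also holds, with $C\VE_0$, for $1\le i\le k$. So there is $C_0=C_0(d)$ such that
\begin{equation}\label{lower}
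\sum_{i=1}^k|\partial_t^i\vp|\ge1\quad\text{when }|\eta'|\ge C_0,\ |\eta''|\le2.
\end{equation}
Put $\chi_0(\eta)=\vartheta(|\eta'|/C_0)\vartheta(|\eta''|)$.

\begin{lem}\label{normal}
Given $\VE_0$, a pair of type $k$ can be cut into boundedly many pieces with the following property. After affine changes of $t$ and $\eta$ with bounded distortion, and multiplication of $\lm$ by a factor of modulus $\approx1$, each piece either has type $k-1$ or is of the form $(\vp,\chi\chi_0)$ with $\vp$ normal.
\end{lem}

\begin{proof}
Cut $[0,1]$ into short intervals $[t_0,t_0+h]$, and cut $\chi$ into pieces supported in balls $|\eta-\eta_0|\le h$ with $\eta_0\in\supp\chi$. If $\sum_{i=1}^k|\partial_t^i\vp|\ge h$ on a piece, that piece has type $k-1$. Otherwise this sum is $O(h)$ at $(t_0,\eta_0)$, and $b=\partial_t^{k+1}\vp(t_0,\eta_0)$ satisfies $|b|\approx1$. Let $e_{k+1},\dots,e_d$ be orthonormal and orthogonal to $\Gamma'(t_0),\dots,\Gamma^{(k)}(t_0)$. Put
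\[\zeta_i=b^{-1}h^{i-k-1}\partial_t^i\vp(t_0,\eta)\quad(i\le k),\qquad\zeta_i=h^{-1}e_i\cdot(\eta-\eta_0)\quad(i>k).\]
Then $|\eta-\eta_0|\lesssim h(1+|\zeta|)$. So for small $h$ the phase $b^{-1}h^{-k-1}\vp(t_0+ht,\eta)$ is normal in the variables $(t,\zeta)$. On the support of the piece $|\zeta''|\le1$, and so its product with $1-\chi_0(\zeta)$ has type $k-1$ by (\ref{lower}).
\end{proof}

Let $\vp$ be normal. For $I=[t_I,t_I+\D]\subset[0,1]$ define
\[L_I\eta=\big((\D^{i-k-1}\partial_t^i\vp(t_I,\eta))_{i=1}^k,\ \eta''\big),\qquad\vp_I(t,L_I\eta)=\D^{-k-1}\vp(t_I+\D t,\eta).\]
Taylor's formula at $t_I$ gives $|\eta|\lesssim1+|L_I\eta|+\VE_0|\eta|$, and the last term can be absorbed. Hence the affine map $L_I$ is invertible, and $\vp_I$ is normal with constant $C\VE_0$, uniformly in $I$. Applying this to $\vp_J$ gives
\begin{equation}\label{nest}
|L_J\eta|\lesssim1+|L_I\eta|\qquad(I\subset J).
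\end{equation}

A \emph{cap of $I$} is a set $\{|L_I\eta|\le C\}$ with $C=C(d)$. On it $\partial_t^k\vp(t_I,\eta)=O(\D)$, while $\partial_t^{k+1}\vp\approx1$. So the caps of the dyadic intervals of length $\D$ have bounded overlap. Let $\Pi_I$ have multiplier $\vartheta(|L_I\eta|/C_2)$, with $C_2=C_2(d)$ large. By interpolation and duality, for $p\ge2$,
\begin{equation}\label{orth}
\sum_{|I|=\D}\|\Pi_If\|_p^p\lesssim\|f\|_p^p,\qquad\Big\|\sum_{|I|=\D}\Pi_If_I\Big\|_{p'}^{p'}\lesssim\sum_I\|f_I\|_{p'}^{p'}.
\end{equation}

Let $\mathfrak m(u)=((-u)^{k+1-i}/(k+1-i)!)_{i=1}^k$. This is a moment curve, and $\partial_t\vp_0=(t-u)^k/k!$ when $\eta'=\mathfrak m(u)$. If $k=d$, define $\Xi(u)$ by the linear system $\partial_t^i\vp(u,\Xi(u))=0$, $1\le i\le d$. Then
\begin{equation}\label{Xi}
\|\Xi-\mathfrak m\|_{C^1}\lesssim\VE_0,\qquad|\eta-\Xi(t_I)|\lesssim\D\ \text{ on a cap of }I.
\end{equation}

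\begin{lem}\label{dec}
Let $k\ge2$, $2\le p<\infty$ and $\VE>0$, and let $\VE_0$ be small enough. Let $I$ run over the dyadic intervals of length $\D=1/N$, and let $\sum_I\|f_I\|_p^p\le1$.
\begin{itemize}
\item[(i)] If $J$ is dyadic and $|J|=M\D$, then $\|\sum_{I\subset J}\Pi_If_I\|_p\lesssim M^e$, where
\[e=\max\{1/2-1/p,\ 1-(k+2)/p\}+\VE.\]
If $k=d$ and $p\le2d$, one may take $e=1/2-1/p$.
\item[(ii)] If $k=d$, $1\le s<p$ and $q\ge p$ is close to $p$, then
\[\Big\|\Big(\sum_I|\Pi_If_I|^s\Big)^{1/s}\Big\|_{p,q;N^d}\lesssim N^{1/s-1/p}.\]
Here the $f_I$ may be vector-valued.
\item[(iii)] If $k=d$, $2<p<2d$ and $q\ge p$ is close to $p$, then
\[\Big\|\sum_I\Pi_If_I\Big\|_{p,q;N^d}\lesssim N^{1/2-1/p}.\]
\end{itemize}
\end{lem}

\begin{proof}
Write $F_I=\Pi_If_I$ and $F_J=\sum_{I\subset J}F_I$. By (\ref{nest}), $\widehat{F_J}$ is supported in a cap of $J$.

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} in the form given in \cite{GLYZ}. If $\widehat{g_l}$ is supported in
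\[\Big\{\mathfrak m(l/K)+\sum_{i=1}^kc_i\mathfrak m^{(i)}(l/K):|c_i|\le CK^{-i}\Big\}\times\R^{d-k},\qquad0\le l<K,\]
then $\|\sum g_l\|_p\le C_\VE K^{\VE/2}(1+K^{1/2-k(k+1)/(2p)})(\sum\|g_l\|_p^2)^{1/2}$. In these sets $c_i=(-1)^i\partial_t^{k+1-i}\vp_0(l/K,\eta)$. So if $\VE_0\le K^{-k}$ they contain, in the coordinates $L_J\eta$, the caps of the $K$ equal subintervals $J'$ of $J$. Since $k(k+1)/2\ge k+1$, H\"older's inequality gives $\|F_J\|_p\le K^e(\sum\|F_{J'}\|_p^p)^{1/p}$ for a large fixed dyadic $K$. Iterating, as in \cite{PS}, proves the first part of (i).

From now on let $k=d$. We claim that any functions $F_I$ with spectrum in the caps satisfy
\begin{equation}\label{sq}
\|F_J\|_{2d}\le D(M)M^{1/6}\Big\|\Big(\sum_{I\subset J}|F_I|^3\Big)^{1/3}\Big\|_{2d}\quad\text{with }D(M)\lesssim1.
\end{equation}
We use the method of Bourgain and Guth \cite{BG}; the use of $d$ separated arcs in $L^{2d}$ also occurs in \cite{Z}. Let $D(M)$ be the best constant over all $J$. Rescale $J$ to $[0,1]$ and divide it into $K\le M$ intervals $J'$. By counting the $J'$ with $|F_{J'}|\ge K^{-1}\max|F_{J''}|$ we see that
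\[|F_J|\le2d\max_{J'}|F_{J'}|+K^2\max\prod_{i=1}^d|F_{J_i}|^{1/d},\]
where the last maximum is over distinct, pairwise non-adjacent $J_1,\dots,J_d$.

The map $(t_i)\mapsto\sum\Xi(t_i)$ is bi-Lipschitz on $\prod J_i$ if $\VE_0$ is small in terms of $K$. Indeed, its increments are given by matrices whose columns are averages of $\Xi'$ over subintervals of the $J_i$. By (\ref{Xi}) their determinants are, up to $O(\VE_0)$, averages of Vandermonde determinants which have one sign and are bounded away from zero. So the products $\prod F_{I_i}$ with $I_i\subset J_i$ have boundedly overlapping spectra, and
\[\int\prod_i|F_{J_i}|^2\le C_K\int\Big(\sum_I|F_I|^2\Big)^d\le C_KM^{d/3}\int\Big(\sum_I|F_I|^3\Big)^{2d/3}.\]
It follows that $D(M)\le2dK^{-1/6}D(M/K)+C_K'$. A large $K=K(d)$ proves (\ref{sq}). H\"older's inequality now gives the second part of (i) for $p=2d$, and interpolation with $p=2$ gives the rest.

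For (ii) put $\rho=N^d$. If $t\in I$, then $\partial_t\vp(t,\eta)=O(\D^d)$ on the cap of $I$. So $\tau\mapsto F_I(x-\rho\tau\Gamma'(t))$ has spectrum in an interval of bounded length. Setting $h(t,x)=|F_I(x)|^s$ for $t\in I$, we get
\[\sum_I|F_I|^s\lesssim N\,Xh,\qquad Xh(x)=\int_0^1\!\int_\R h(t,x-\rho\tau\Gamma'(t))\frac{d\tau\,dt}{1+\tau^2}.\]
The operator $X$ maps $L^u([0,1]\times\R^d)$ to $L^u$ for $1\le u\le\infty$, and
\[\widehat{Xh}(\xi)=\pi\int_0^1\widehat h(t,\xi)e^{-\rho|\xi\cdot\Gamma'(t)|}dt.\]
Since $\sum_{i=1}^d|\xi\cdot\Gamma^{(i)}|\approx|\xi|$, the usual sublevel set estimate gives
\[\int_0^1e^{-2\rho|\xi\cdot\Gamma'|}dt\lesssim(\rho|\xi|)^{-1/(d-1)}.\]
By Plancherel's theorem and interpolation, the part of $X$ at frequency $2^m/\rho$ has norm $O(2^{-mc(u)})$ on $L^u$, with $c(u)=\min\{1/u,1/u'\}/(d-1)$. By (\ref{Bern}), $\|Xh\|_{u,v;\rho}\lesssim\|h\|_u$ whenever $0\le d(1/u-1/v)<c(u)$. Taking $u=p/s$ and $v=q/s$ proves (ii).

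Finally, multiplication by a function with spectrum in $\{|\xi|\le N^{-d}\}$ enlarges the caps only by a constant factor. So (\ref{sq}), for $J=[0,1]$, localises to balls of radius $N^d$ and holds in the norm $\|\cdot\|_{p,2d;N^d}$. The proof of (ii) applies with $s=3$, $q=2d$ and $p$ slightly below $2d$, and this gives (iii) for such $p$. Interpolation with $p=q=2$ finishes the proof.
\end{proof}

\section{The proofs of Theorem \ref{Dyadic} and Proposition \ref{ad}}

\begin{proof}[Proof of Theorem \ref{Dyadic}]
It is enough to consider the ranges
\[\text{(I)}\quad p\ge2,\ r\le p;\qquad\qquad\text{(II)}\quad p\le2,\ r>p.\]
Indeed, the case $2<p<r$ follows from $r=p$. The case $r\le p<2$ is exceptional, and it follows by interpolation between $(2,r)$ and $(p_0,r)$ with $p_0$ slightly below $r$.

\emph{Induction on the type.} Put $\sigma_k=\min\{\mu,\theta/(k+1)\}$. We show that for pairs of type $k$ the norm of $W$ is $O(\lm^{-\sigma_k+\VE})$, and that it is $O(\lm^{-\mu})$ if $(p,r)$ is not exceptional and $\nu=1$. The scheme follows the work on averages over curves in \cite{PS,BGHS,KLO}. For $k=0$ use (\ref{zero}). For $k\ge1$, Lemma \ref{normal} lets us assume that $\vp$ is normal and $\chi=\chi_0$.

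Let $k=1$. Lemma \ref{CK} covers (II) with $p<2$, and the case $p=2<r$ follows from $r=2$. In the range (I), let $t_\eta$ minimise $|\partial_t\vp|$ on $[0,1]$. By van der Corput's lemma, for $|I|=\D$ the multiplier of $A_I\chi_0(D)$ is
\[O\big(\min\{\D,\ \lm^{-1/2},\ (\lm\operatorname{dist}(I,t_\eta))^{-1}\}\big).\]
The sum over $I$ of the squares is $O(\min\{\D,\lm^{-1}\})$. Interpolate with the $L^\infty$ bound $O(\D)$, then use H\"older's inequality and (\ref{RM}). We get
\[\|Wf\|_p\lesssim\sum_\D\D^{1/r'-1/p}\min\{\D,\lm^{-1}\}^{1/p}\|f\|_p.\]
The sum is $O(\lm^{-\mu}\log2\lm)$. It is $O(\lm^{-\mu})$ if $r'<p$, which holds when $\nu=1$.

Let $k\ge2$, and suppose that the bound $O(\lm^{-s})$ is known for type $k-1$. Choose a dyadic $\D_0\le\frac12$ with $\D_0\approx\lm^{-1/(k+1)}$. For a dyadic interval $I$ with parent $\hat I$ set
\[\omega_I=\chi_0\circ L_{\hat I}-\chi_0\circ L_I\quad(\D_0<|I|\le\tfrac12),\qquad\omega_I=\chi_0\circ L_{\hat I}\quad(|I|=\D_0).\]
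Then $\sum_{I\ni t}\omega_I=\chi_0$ for almost every $t$. Hence $W\le\sum_\D W_\D$, where $W_\D$ is the $r$-variation of $J\mapsto\sum_{|I|=\D}A_{J\cap I}\,\omega_I(D)$.

Fix $\D=1/N$, and put
\[\Lambda=\lm\D^{k+1},\qquad F_I=A_I\omega_I(D)f,\qquad U_I=V^r_I\omega_I(D)f.\]
For $\D>\D_0$, the pair $(\vp_I,\omega_I\circ L_I^{-1})$ has type $k-1$, by (\ref{lower}) applied to $\vp_I$ and $\vp_{\hat I}$. Rescaling gives
\begin{equation}\label{U}
\|U_I\|_p\lesssim\D\Lambda^{-s}\|\Pi_If\|_p,
\end{equation}
and this bound is trivial when $\Lambda\approx1$. By (\ref{RM}) and (\ref{LS}),
\begin{equation}\label{terms}
W_\D f\lesssim\sum_{M\le N}E_M,\qquad E_M=\Big(\sum_{|J|=M\D}\Big|\sum_{I\subset J}F_I\Big|^r\Big)^{1/r}\quad(M\ge2),
\end{equation}
where $M$ is dyadic and $E_1=(\sum_IU_I^r)^{1/r}$.

In the range (I), H\"older's inequality, Lemma \ref{dec}(i), (\ref{U}) and (\ref{orth}) give
\begin{equation}\label{EI}
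\|E_M\|_p\lesssim\D\Lambda^{-s}(N/M)^{1/r-1/p}M^e\|f\|_p.
\end{equation}
In the range (II), let $e$ be the exponent of Lemma \ref{dec}(i) for $p'$. Then (\ref{orth}), (\ref{U}) and the dual of that lemma give
\begin{equation}\label{EII}
\|E_M\|_p\lesssim\Big(\sum_I\|U_I\|_p^p\Big)^{1/p}\lesssim\D\Lambda^{-s}N^e\|f\|_p.
\end{equation}
In both ranges we conclude that
\[\|W_\D f\|_p\lesssim\D^{c-2\VE}(\lm\D^{k+1})^{-s}\|f\|_p,\qquad c=\min\{\theta,(k+2)/\bar p\}.\]
Since $\mu\le1/\bar p$, we have $c\ge(k+1)\sigma_k$. Taking $s=\sigma_k-\VE$ and summing in $\D$ gives the bound $O(\lm^{-\sigma_k+C\VE})$. If $\nu=1$ we may take $s=\mu$. Then $c>(k+1)\mu$, and the sum is $O(\lm^{-\mu})$.

This proves (i). It also proves (ii) for $\nu=1$, since the estimates at radius $1$ follow from Bernstein's inequality.

\emph{The case $\nu=1/(d+1)$.} Now $\sigma_{d-1}>\sigma$, so we may fix an exponent $s>\sigma$ for type $d-1$. By (\ref{Bern}), pieces of type $d-1$ satisfy (ii) for $q$ close to $p$. So we may again assume that $\vp$ is normal and $\chi=\chi_0$, with $k=d$. We claim that
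\begin{equation}\label{goal}
\|W_\D f\|_p\lesssim\D^\theta\Lambda^{-s}\|f\|_p=\lm^{-\sigma}\Lambda^{\sigma-s}\|f\|_p.
\end{equation}
We claim also that the norm $\|\cdot\|_{p,q;N^d}$ may be put on the left if $2<p<q$, and on the right if $q<p<2$, for $q$ close to $p$. This suffices. Indeed $\lm^{1-\nu}=\Lambda^{d/(d+1)}N^d$, so by (\ref{Bern}) the change of radius costs only a small power of $\Lambda$, and the sum in $\D$ converges.

In the range (II) we have $p'<2d$, so $e=1/2-1/p'=1-\theta$. By (\ref{Xi}) the caps are ordered in the coordinate $\eta_d$, after the intervals are split into boundedly many residue classes. Lemma \ref{order} and (\ref{LS}) therefore give $\|W_\D f\|_p\lesssim(\sum\|U_I\|_p^p)^{1/p}$. Now (\ref{goal}) follows from (\ref{EII}). Its refinement for $p<2$ follows from (\ref{U}) and the dual of Lemma \ref{dec}(iii).

In the range (I) we have $p>2$ and $r\ne2$. If $r>2$, then $p<2d$ and $e=1/2-1/p>1/r-1/p$; in this case put $\kappa=N/M$. If $r<2$, then $p<dr'$, so we may arrange that $e<1/r-1/p$; in this case put $\kappa=M$. In either case (\ref{EI}) gives, for some $\VE_1>0$,
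\[\|E_M\|_p\lesssim\kappa^{-\VE_1}\D^\theta\Lambda^{-s}\|f\|_p.\]
Moreover, for some $q_0>p$,
\[\|E_M\|_{p,q_0;N^d}\lesssim\kappa^C\D^\theta\Lambda^{-s}\|f\|_p.\]
To see this for $r>2$, apply Lemma \ref{dec}(iii) to each of the $\kappa$ inner sums in (\ref{terms}), and apply (\ref{Bern}) to $E_1$. For $r<2$, use $E_M\le ME_1$ and Lemma \ref{dec}(ii). H\"older's inequality between the last two displays leaves a negative power of $\kappa$ when $q$ is close to $p$. Summing in $M$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ad}]
Let $i\le j$. In the coordinates $2^i\circ x$, the set $B_i$ is a ball of radius $1/N_i$ and the arc $\gamma(J_j)$ has bounded length. So $|B_i\pm\gamma(J_j)|\lesssim N_i|B_i|$. The sublinear operator
\[f\mapsto\Big(\frac1{|B_i|}\int_{x+B_i}|G_jf|^a\Big)^{1/a}\]
has norm $O(N_j^{1/p-1/a})$ on $L^a$. By locality it has norm $O(N_j^{1/p-1/a}N_i^{1/a})$ on $L^\infty$. Interpolation gives
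\[\|G_jf\|_{p,a;B_i}\lesssim(N_i/N_j)^{1/a-1/p}\|f\|_p.\]
Put $g_j=|G_jf_j|$ and $c_j=\|f_j\|_p$. By H\"older's inequality, for some $\VE>0$,
\[\|g_ig_j\|_{p/2}\le\|g_i\|_{p,q;B_i}\|g_j\|_{p,a;B_i}\lesssim2^{-2\VE|i-j|}c_ic_j.\]
The left side is also at most $\kappa^2c_ic_j$, so it is $O(\kappa2^{-\VE|i-j|}c_ic_j)$. Take an integer $L\ge p$ and set $j_{L+1}=j_1$. Since $(\sum g_j)^p\le(\sum g_j^{p/L})^L$, H\"older's inequality gives
\begin{align*}
\int\Big(\sum_jg_j\Big)^p&\le\sum_{j_1,\dots,j_L}\prod_{l=1}^L\|g_{j_l}g_{j_{l+1}}\|_{p/2}^{p/(2L)}\\
&\lesssim\kappa^{p/2}\sum_{j_1,\dots,j_L}2^{-\VE'\sum_l|j_l-j_{l+1}|}\sum_{l=1}^Lc_{j_l}^p\lesssim\kappa^{p/2}\sum_jc_j^p.\qedhere
\end{align*}
\end{proof}

\section{Estimates from below}

Assume that $\V^r$ is bounded on $L^p$. Put $\psi(t,\xi)=t^{-\beta}-\xi\cdot\gamma(t)$. For small $t>0$, Vandermonde's formula gives a unique $\xi(t)$ with $\partial_t^i\psi(t,\xi(t))=0$ for $1\le i\le d$, and $|t\circ\xi(t)|\lesssim t^{-\beta}$. By Taylor's formula,
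\begin{equation}\label{flat}
|\partial_s\psi(s,\xi(t))|\lesssim t^{-\beta-1}\D^d\qquad(t\le s\le t(1+2\D),\ \D\le1).
\end{equation}
Below, $g_l$ are independent standard complex Gaussian variables, $c$ is a small constant, and $\Omega$ is a ball containing $x-\gamma(t)$ for all $|x|\le d$ and $|t|\le1$.

\emph{Constants.} Let $r<\infty$ and $f=\mathbf 1_\Omega$. For $|x|\le1$ the interval $\{t>0:l\le t^{-\beta}\le l+1\}$ gives $|T_If(x)|\approx l^{\alpha/\beta-1}$. This sequence must lie in $\ell^r$, so
\begin{equation}\label{n1}
\alpha<\beta/r'.
\end{equation}

\emph{Plane waves.} Let $r<2$. For large $l$ put $t_l=l^{-(d+1)/\beta}$ and $I_l=[t_l,t_l(1+c/l)]$. These intervals are disjoint. By (\ref{flat}), the multiplier of $T_{I_l}$ at $\xi(t_l)$ has size about $m_l=l^{(d+1)\alpha/\beta-1}$. Take a finite sum $f=\mathbf 1_\Omega\sum_lg_lb_le^{i\xi(t_l)\cdot x}$. For $|x|\le1$ we have $\mathbb E|T_{I_l}f(x)|\gtrsim m_l|b_l|$. Hence $\|(m_lb_l)\|_{\ell^r}\lesssim\|b\|_{\ell^2}$. So $(m_l)\in\ell^u$ with $1/u=1/r-1/2$, which means that
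\begin{equation}\label{n2}
\alpha<\frac\beta{d+1}\Big(\frac12+\frac1{r'}\Big).
\end{equation}

\emph{Packets.} We adapt the construction of \cite{CFRW,Z}. Put $\varrho=\min\{r,2\}$. Given $h>0$, define $\D=\D(t)$ by $h=c\,t^{a_1+\beta}\D^{-d}$. Let $\mathcal J$ be a set of small dyadic numbers $t$ for which $t^{\beta/(d+1)}\le\D(t)\le\frac12$. For each $t\in\mathcal J$ choose about $1/\D$ disjoint intervals $I_l=[t_l,t_l+t\D]$ in $[t,2t)$. Define
\[f_l(y)=\exp\big(i\xi(t_l)\cdot y-i\psi(\tau,\xi(t_l))\big)\quad\text{if }y\in\Omega,\ y_1=-\gamma_1(\tau),\ \tau\in I_l,\]
and $f_l=0$ elsewhere. The supports are disjoint and $\|f_l\|_p^p\lesssim t^{a_1}\D$.

Let $x\in[0,h]\times[0,1]^{d-1}$, and restrict $s$ to a fixed interval $(0,t_*]$ on which $\gamma_1$ increases. Then $s\mapsto f_l(x-\gamma(s))$ is supported in an interval $I_l(x)$ of length about $t\D$, and these intervals are disjoint. On $I_l(x)$ we have $\gamma_1(s)=\gamma_1(\tau)+x_1$, so $0\le s-\tau\lesssim ht^{1-a_1}\le c\,t\D$. By (\ref{flat}),
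\[e^{is^{-\beta}}f_l(x-\gamma(s))=e^{i\xi(t_l)\cdot x}e^{i(\psi(s,\xi(t_l))-\psi(\tau,\xi(t_l)))}=e^{i\xi(t_l)\cdot x}(1+O(c)).\]
Let $f=\sum_lg_l\,t^\alpha\D^{-1/\varrho'}f_l$, where $t$ and $\D$ are those belonging to $l$. Then
\[T_{I_l(x)}f(x)=\D^{1/\varrho}z_l(x)g_l,\qquad|z_l(x)|\approx1,\]
with $z_l(x)$ not random. It follows that $\mathbb E\,\V^rf(x)\gtrsim(\#\mathcal J)^{1/\varrho}$. For $r<2$ use the intervals $I_l(x)$, and for $r\ge2$ use one fixed interval containing all of them. Comparing with $\mathbb E\|f\|_p^p$ gives
\begin{equation}\label{pack}
(\#\mathcal J)^{p/\varrho}\lesssim\sum_{t\in\mathcal J}t^{\alpha p-\beta}\D(t)^{d-p/\varrho'}.
\end{equation}
Each $T_I$ has the same norm on $L^p$ and on $L^{p'}$. So (\ref{pack}) also holds with $(p',2)$ in place of $(p,\varrho)$.

Take $\mathcal J=\{t\}$, choose $h$ so that $\D=\frac12$ or $\D=t^{\beta/(d+1)}$, and let $t\to0$. We obtain
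\[\frac\alpha\beta\le\min\Big\{\frac1p,\ \frac1{p'},\ \frac{1/p+1/\varrho'}{d+1},\ \frac{1/p'+1/2}{d+1}\Big\}.\]
Together with (\ref{n1}) and (\ref{n2}) this shows that $\alpha\le\beta\sigma$. It also shows that the inequality is strict in case (b), and in case (a) with $r<2$. The pair $p=r=2$ belongs to case (c).

If $p=d\varrho'$ and $\alpha=\beta\sigma=\beta/p$, then every term on the right of (\ref{pack}) equals $1$. We can take $\#\mathcal J\approx\log(1/h)$, and since $p>\varrho$ this is a contradiction as $h\to0$. The same argument with $(p',2)$ excludes $p'=2d$, $r>p$. This settles case (d).

Finally let $r=2$, $\mathcal J=\{t\}$ and $\D=t^{\beta/(d+1)}$, and let $N\approx1/\D$ be the number of packets. By rotation invariance of the $g_l$ and the contraction principle,
\[\mathbb E\,\V^2f(x)\gtrsim\mathbb E\,v^2\big((N^{-1/2}g_l)_{l=1}^N\big).\]
The right side is the expected $2$-variation of a Brownian path sampled at the times $l/N$. Brownian paths are continuous and almost surely have infinite $2$-variation on $[0,1]$ \cite{T}. By Fatou's lemma the right side therefore tends to infinity with $N$. So the right side of (\ref{pack}) must tend to infinity as $t\to0$, and $\alpha<\beta(1/p+1/2)/(d+1)$. This settles case (c) and completes the proof of Theorem \ref{Main}.\qed

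\end{document}
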